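\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Qbar}{{\overline{\mathbb{Q}}}}
\newcommand{\fp}{{\mathfrak{p}}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\den}{den}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Denominators of Differentially Algebraic Series]{The Denominators of Differentially Algebraic Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine how fast the denominators of the Taylor coefficients of a solution of an algebraic ordinary differential equation can grow.
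  Mahler conjectured that the bound $n^{O(n\log n)}$ of P\'olya and Popken is not optimal.
  We disprove this conjecture, both by an equation of order one and by a series with rational coefficients.
  We also refine the bound by an explicit constant, which is read off the indicial polynomial and is attained in every order.
\end{abstract}

\maketitle

\section{Introduction}

A power series $f=\sum f_nx^n$ with algebraic coefficients is differentially algebraic if it solves a nontrivial polynomial ordinary differential equation.
Such an equation forces a recursion on the coefficients.
Hence, it restricts the least positive integer $D_n$ for which $D_nf_0,\ldots,D_nf_n$ are algebraic integers, and this restriction is a classical tool in transcendence theory.
We ask how fast $D_n$ can really grow.

The recursion goes back to Hurwitz \cite{Hurwitz}.
P\'olya \cite{Polya} and Popken \cite{Popken} derived from it the bound $\log D_n=O(n\log^2n)$.
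Linear equations only reach $O(n\log n)$, and Mahler \cite{Mahler} conjectured\footnote{We follow the formulation of the conjecture in \cite{KR}, which concerns the denominator of $f_n$. Popken's lower bound for the absolute value of a nonzero coefficient is not addressed here.} that the P\'olya--Popken bound is not optimal for nonlinear equations either.
Sibuya and Sperber \cite{SibuyaSperber} showed that each fixed prime contributes only $O(n)$ to $\log D_n$.
The strongest result we know is due to Krattenthaler and Rivoal \cite{KR}.
They proved the conjecture in the strong form $\log D_n=O(n\log n)$ whenever the indicial polynomial, which governs the recursion, splits over $\Q$.
The non-split case is left open there; we recall numerical evidence, but no proof, that it behaves differently.

This paper shows that the conjecture is false.
The series
\begin{equation}\label{eq_main_example}
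  \Big(\sum_{n\ge0}\frac{x^n}{(1^2+1)(2^2+1)\cdots(n^2+1)}\Big)^{-1}\in\Q[[x]]
\end{equation}
solves an equation of order two and has $\log D_n=\frac12n\log^2n+O(n\log n)$ (Example~\ref{example_rational}).
The denominators of almost all of its single coefficients have the same logarithmic order of magnitude (Theorem~\ref{theorem_single}).
More generally, we attach an explicit constant to every indicial polynomial, prove the P\'olya--Popken bound with this constant (Theorem~\ref{theorem_upper}), and show that it is attained in every order (Theorem~\ref{theorem_lower}).
Every polynomial that does not split over $\Q$ leads to a counterexample, so the hypothesis of \cite{KR} cannot be weakened (Corollary~\ref{corollary_mahler}).

The method has a parallel in Lange-Hegermann's differential counting polynomial \cite{LH}.
There, a differential equation is turned into a triangular system for the Taylor coefficients.
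Its solutions are split into disjoint strata according to the first initial that vanishes, and the sizes of the strata are added.
In \cite[Examples~4.8 and 4.9]{LH} the $k$-th initial has the form $kg-1$, so the parameter $g$ has countably many exceptional values.
An irrational algebraic parameter avoids all of them, but its reductions modulo primes do not.
We apply a similar decomposition to the primes of a number field and measure a stratum by the logarithm of its norm.
On average, the $k$-th stratum has size proportional to $\log k$.
In a nonlinear equation its primes can enter the $n$-th denominator $n/k$ times, and $\sum_{k\le n}\frac nk\log k$ is asymptotic to $\frac12n\log^2n$.

Some ingredients are classical.
The exponents $\lfloor n/k\rfloor$ underlie the P\'olya--Popken bound and also appear in Kishore's Rayleigh polynomials \cite{Kishore}.
We count the strata by Chebyshev's argument for prime factors of polynomial values (cf.\ \cite{Cilleruelo}), and the lower bound uses Newton polygons.

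Section~\ref{sect_triangular} recalls the triangular system, and Section~\ref{sect_counting} defines and counts the strata.
Section~\ref{sect_growth} states the results on denominators and gives examples.
Section~\ref{sect_proofs} collects the proofs.

\section{Triangular Systems for Taylor Coefficients}\label{sect_triangular}

This section recalls Hurwitz's recursion in the form that we need.

Let $\theta:=x\frac{d}{dx}$.
For $Q\in\Qbar[x,y_0,\ldots,y_r]$ and $f\in\Qbar[[x]]$ write $Q[f]:=Q(x,f,\theta f,\ldots,\theta^rf)$.
We call $f$ \textbf{differentially algebraic of order at most $r$} if $Q[f]=0$ for some nonzero $Q$ of this form.

\begin{definition}
  Assume that $Q[f]=0$ and that not all of the series $\frac{\partial Q}{\partial y_i}[f]$ vanish.
  Then there are a unique $e\in\Z_{\ge0}$ and a unique nonzero $M\in\Qbar[X]$ with
  \begin{align*}
    \sum_{i=0}^r\frac{\partial Q}{\partial y_i}[f]\,X^i\equiv x^eM(X)\pmod{x^{e+1}}.
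  \end{align*}
  We call any nonzero constant multiple of $M$ an \textbf{indicial polynomial} of $f$.
\end{definition}

A series of order at most $r$ has an indicial polynomial of degree at most $r$.
To see this, choose $Q\neq0$ with $Q[f]=0$ of least total degree in $y_0,\ldots,y_r$.

\begin{lemma}[Hurwitz]\label{lemma_hurwitz}
  Let $M$ be an indicial polynomial of $f$.
  There are a number field $K$ containing all $f_n$, an $s\in\Z_{\ge0}$ with $M(k+s)\neq0$ for all integers $k\ge1$, and an $F\in K[x,y_0,\ldots,y_r]$ such that $M\in K[X]$ and $g:=\sum_{k\ge1}f_{s+k}x^k$ satisfies $M(\theta+s)g=xF[g]$.
\end{lemma}

A proof is included in Section~\ref{proof_hurwitz}.
Comparing coefficients yields the triangular system
\begin{equation}\label{eq_triangular}
  M(k+s)\,g_k=[x^{k-1}]\,F[g]\qquad(k\ge1),
\end{equation}
where $[x^i]$ extracts the coefficient of $x^i$.
The right hand side is a sum of terms $a\,g_{k_1}\cdots g_{k_t}$ with $t\ge0$ and $k_1+\ldots+k_t\le k-1$, where $a$ is an integer multiple of a coefficient of $F$.
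We call $M(k+s)$ the $k$-th \textbf{initial}.
Up to a constant, it is a product of factors $k-\alpha$ with algebraic numbers $\alpha$.

\section{Counting Exceptional Primes}\label{sect_counting}

This section sorts the primes by the first initial that they divide, and determines the sizes of the resulting strata.

Let $K$ be a number field of degree $d$.
The letter $\fp$ denotes a nonzero prime ideal of its ring of integers, and $p$ denotes the rational prime below $\fp$.
Let $v_\fp$ be the valuation with value group $\Z$, and put
\begin{align*}
  v_\fp^+:=\max(v_\fp,0),\qquad w_\fp:=\tfrac1d\log\Nm\fp .
\end{align*}

Let $\alpha\in K$ be different from all positive integers.
For $j\ge1$ consider
\begin{align*}
  P_\alpha(\fp,j):=\{k\in\Z_{\ge1}\mid v_\fp(k-\alpha)\ge j\}.
\end{align*}
This set is either empty or a progression $\{\rho,\rho+q,\rho+2q,\ldots\}$, where $q\Z=\fp^j\cap\Z$ and $1\le\rho\le q$.

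\begin{definition}\label{definition_strata}
  The \textbf{$k$-th stratum} of $\alpha$ is the set of pairs $(\fp,j)$ for which $k$ is the least element of $P_\alpha(\fp,j)$.
  Its \textbf{size} $\lambda_\alpha(k)$ is the sum of $w_\fp$ over these pairs.
  For a fixed real number $c\ge1$, its \textbf{large part} is
  \begin{align*}
    \mu_\alpha(k):=\sum_{\fp:\ p>ck}v_\fp^+(k-\alpha)\,w_\fp .
  \end{align*}
  Finally, put
  \begin{align*}
    \kappa(\alpha):=\frac12\Big(1-\frac1{[\Q(\alpha):\Q]}\Big).
  \end{align*}
\end{definition}

A prime $\fp$ contributes to $\mu_\alpha(k)$ for at most one $k$, as two such $k$ would be congruent modulo $p$ and smaller than $p$.

\begin{theorem}\label{theorem_counting}
  For $t\ge2$,
  \begin{align*}
    \sum_{k\le t}\lambda_\alpha(k)&=2\kappa(\alpha)\,t\log t+O(t),\\
    \sum_{k\le t}\frac{\lambda_\alpha(k)}k&=\kappa(\alpha)\log^2t+O(\log t).
  \end{align*}
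  Both formulas also hold for $\mu_\alpha$ in place of $\lambda_\alpha$.
  The implied constants depend on $\alpha$, $K$ and $c$.
\end{theorem}

The proof is in Section~\ref{proof_counting}.
The main terms vanish exactly if $\alpha$ is rational.

\section{The Growth of Denominators}\label{sect_growth}

This section states upper and lower bounds for denominators and compares them with Mahler's conjecture.

\subsection{Preliminaries}

For $f\in K[[x]]$ we measure the common denominator of the first coefficients by
\begin{align*}
  \delta_n(f):=\sum_\fp\max\big(0,-v_\fp(f_0),\ldots,-v_\fp(f_n)\big)\,w_\fp .
\end{align*}
This number does not change when $K$ is enlarged.
The common denominator ideal has norm $\exp(d\,\delta_n(f))$, and $D_n$ is the least positive integer in this ideal.
Hence
\begin{equation}\label{eq_compare}
  \delta_n(f)\le\log D_n\le d\,\delta_n(f),
\end{equation}
with equality for $K=\Q$.
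In all estimates below $n\ge2$, and the implied constants may depend on the series.

For a nonzero $M\in\Qbar[X]$ put
\begin{align*}
  \kappa(M):=\sum_{M(\alpha)=0}\frac12\Big(1-\frac1{[\Q(\alpha):\Q]}\Big),
\end{align*}
where the roots are counted with multiplicity.
This number is invariant under integer shifts of $X$.
It is zero if and only if all roots of $M$ are rational.

\subsection{An Upper Bound}

\begin{theorem}\label{theorem_upper}
  If $M$ is an indicial polynomial of $f\in\Qbar[[x]]$, then
  \begin{align*}
    \delta_n(f)\le\kappa(M)\,n\log^2n+O(n\log n).
  \end{align*}
\end{theorem}

The proof is in Section~\ref{proof_upper}.
By \eqref{eq_compare}, this theorem contains the P\'olya--Popken bound.
For $\kappa(M)=0$ it gives the order of magnitude found in \cite{KR}, where an explicit divisibility is proved in that case.

\subsection{Attaining the Bound}

Let $M\in\Qbar[X]$ have degree $r\ge1$ and no positive integer root.
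Define
\begin{align*}
  u_M:=\sum_{n\ge0}\frac{x^n}{M(1)\cdots M(n)},\qquad f_M:=\frac1{u_M}.
\end{align*}
We have $(M(\theta)-x)u_M=M(0)$.
Thus $f_M$ is a zero of
\begin{align*}
  y^{r+1}\big((M(\theta)-x)\,y^{-1}-M(0)\big),
\end{align*}
which is a polynomial in $x,y,\theta y,\ldots,\theta^ry$.
Its linearization at $f_M$ is the operator $h\mapsto-f_M^{r+1}(M(\theta)-x)(h/f_M^2)$.
As $f_M(0)=1$, this operator is congruent to $-M(\theta)$ modulo $x$.
So $f_M$ has order at most $r$, and $M$ is an indicial polynomial of $f_M$.

\begin{theorem}\label{theorem_lower}
  Let $M$ be as above.
  \begin{enumerate}
    \item For every root $\alpha$ of $M$,\label{theorem_lower_1}
    \begin{align*}
      \delta_n(f_M)\ge\kappa(\alpha)\,n\log^2n-O(n\log n).
    \end{align*}
    The same inequality holds for $\theta u_M/u_M$ in place of $f_M$.
    \item Assume that the irrational roots of $M$ are simple, and that any two of them satisfy $\alpha+\alpha'\in\Q$ or $\alpha-\alpha'\in\Q\setminus\Z$. Then\label{theorem_lower_2}
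    \begin{align*}
      \delta_n(f_M)=\kappa(M)\,n\log^2n+O(n\log n).
    \end{align*}
  \end{enumerate}
\end{theorem}

The proof is in Section~\ref{proof_lower}.
Part \eqref{theorem_lower_2} applies to all linear $M$ and to all irreducible quadratic $M\in\Q[X]$.

\subsection{Single Coefficients}

A large common denominator might be spread over many coefficients, each of which has a much smaller denominator.
The following theorem excludes this for the series \eqref{eq_main_example}.
Let $\den(a)$ be the denominator of $a\in\Q$, with $\den(0)=1$.

\begin{theorem}\label{theorem_single}
  Let $f=f_{X^2+1}$ and $\varepsilon>0$.
  For all but $O_\varepsilon(N/\log N)$ integers $n$ with $N\le n<2N$,
  \begin{align*}
    \big(\tfrac18-\varepsilon\big)\,n\log^2n\le\log\den(f_n)\le\big(\tfrac12+\varepsilon\big)\,n\log^2n .
  \end{align*}
\end{theorem}

The proof is in Section~\ref{proof_single}.

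\subsection{Comparison to Mahler's Conjecture}

\begin{corollary}\label{corollary_mahler}
  The P\'olya--Popken bound is optimal. More precisely:
  \begin{enumerate}
    \item There is a differentially algebraic $f\in\Q[[x]]$ with $\den(f_n)\ge n^{\frac19n\log n}$ for all $n$ outside a set of density zero.\label{corollary_mahler_1}
    \item Let $M\in\Qbar[X]$ be nonzero. If all roots of $M$ are rational, then every series with indicial polynomial $M$ has $\log D_n=O(n\log n)$. Otherwise, some series with indicial polynomial $M$ has $\log D_n\ge\frac14n\log^2n-O(n\log n)$.\label{corollary_mahler_2}
    \item Let $r\ge1$. As $f$ ranges over all differentially algebraic series of order at most $r$,\label{corollary_mahler_3}
    \begin{align*}
      \sup_f\ \limsup_{n\to\infty}\frac{\delta_n(f)}{n\log^2n}=\frac r2 .
    \end{align*}
  \end{enumerate}
\end{corollary}

\begin{proof}
  Part \eqref{corollary_mahler_1} follows from Theorem~\ref{theorem_single}.

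  The first claim in \eqref{corollary_mahler_2} follows from Theorem~\ref{theorem_upper} and \eqref{eq_compare}.
  For the second, choose $s\in\Z_{\ge0}$ such that $M(X+s)$ has no positive integer root.
  Since $\theta(x^{-s}y)=x^{-s}(\theta-s)y$, the series $x^sf_{M(X+s)}$ has indicial polynomial $M$.
  Now apply Theorem~\ref{theorem_lower}.\eqref{theorem_lower_1} to an irrational root $\alpha$, for which $\kappa(\alpha)\ge\frac14$.

  In \eqref{corollary_mahler_3}, Theorem~\ref{theorem_upper} bounds the supremum by $r/2$.
  For $m\ge2$, the polynomial $M=\prod_{i=1}^r(X-2^{1/m}-i/r)$ satisfies the assumption of Theorem~\ref{theorem_lower}.\eqref{theorem_lower_2} and has $\kappa(M)=\frac r2(1-\frac1m)$.
\end{proof}

\begin{remark}
  Two finer questions remain.
  We do not know whether the constant $\kappa(M)$ is attained for every $M$, nor whether $\frac18$ can be replaced by $\frac12$ in Theorem~\ref{theorem_single}.
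\end{remark}

\subsection{Examples}

The first example shows how a countable exceptional set in the sense of \cite{LH} turns into large denominators.

\begin{example}\label{example_first_order}
  Consider the equation
  \begin{align*}
    xf'=\alpha f^2-(\alpha+x)f,\qquad f(0)=1 .
  \end{align*}
  For $u=1/f$ it becomes the triangular system $(k-\alpha)u_k=u_{k-1}$ with $u_0=1$.
  So it has no solution if $\alpha$ is a positive integer, and otherwise it has the unique solution $f_{X-\alpha}$.
  For every other algebraic $\alpha$, Theorem~\ref{theorem_lower}.\eqref{theorem_lower_2} gives
  \begin{align*}
    \delta_n(f)=\frac12\Big(1-\frac1{[\Q(\alpha):\Q]}\Big)\,n\log^2n+O(n\log n).
  \end{align*}
  For $\alpha=-1$ the solution is $x/(e^x-1)$ and the main term vanishes.
  For $\alpha=\sqrt2$ the main term is $\frac14n\log^2n$.
\end{example}

A series of order one with rational coefficients solves an equation of order at most one over $\Q$, so it has an indicial polynomial without irrational roots.
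Thus, the next example has the least possible order among all counterexamples in $\Q[[x]]$.

\begin{example}\label{example_rational}
  The series \eqref{eq_main_example} is
  \begin{align*}
    f=f_{X^2+1}=1-\frac12x+\frac3{20}x^2-\frac7{200}x^3+\frac{47}{6800}x^4+\ldots,
  \end{align*}
  and it solves $f\,\theta^2f-2(\theta f)^2=f^2(1-x-f)$.
  The roots of $X^2+1$ have degree two and sum zero.
  By Theorem~\ref{theorem_lower}.\eqref{theorem_lower_2},
  \begin{align*}
    \log D_n=\tfrac12n\log^2n+O(n\log n).
  \end{align*}
\end{example}

The same growth occurs for classical special functions.

\begin{example}\label{example_rayleigh}
  Let $\nu>-1$ be a real irrational algebraic number, and let $j_1,j_2,\ldots$ be the positive zeros of the Bessel function $J_\nu$.
  The Rayleigh sums are $\sigma_n:=\sum_mj_m^{-2n}$ (cf.\ \cite{Kishore}).
  For $M=X(X+\nu)$, the product formula for $J_\nu$ reads $u_M=\prod_m(1+4x/j_m^2)$.
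  Hence
  \begin{align*}
    h:=\frac{\theta u_M}{u_M}=-\sum_{n\ge1}(-4)^n\sigma_nx^n .
  \end{align*}
  This series solves $\theta h+\nu h+h^2=x$, so $X+\nu$ is an indicial polynomial of $h$.
  Theorems~\ref{theorem_upper} and \ref{theorem_lower}.\eqref{theorem_lower_1} give $\delta_n(h)=\kappa(\nu)\,n\log^2n+O(n\log n)$.
\end{example}

\section{Proofs}\label{sect_proofs}

We use two standard facts about primes.
The first is Chebyshev's bound, by which there are $O(t/\log t)$ primes $p\le t$.
The second is Mertens' formula for a number field,
\begin{equation}\label{eq_mertens}
  \sum_{\Nm\fp\le t}\frac{\log\Nm\fp}{\Nm\fp}=\log t+O(1)
\end{equation}
(cf.\ \cite{Rosen}).
Primes with $\Nm\fp\neq p$ contribute only $O(1)$ to this sum.

\subsection{Proof of Lemma~\ref{lemma_hurwitz}}\label{proof_hurwitz}

Scale $Q$ so that its indicial polynomial is exactly $M$.
Choose $s>e$ larger than all integer roots of $M$, and put $\varphi:=\sum_{i\le s}f_ix^i$, so that $f=\varphi+x^sg$.
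Taylor's formula gives
\begin{align*}
  0=Q[\varphi]+x^s\sum_{i=0}^r\frac{\partial Q}{\partial y_i}[\varphi]\,(\theta+s)^ig+x^{2s}R[g]
\end{align*}
for a polynomial $R$.
As $\varphi\equiv f$ modulo $x^{s+1}$ and $s>e$, the middle term equals $x^{s+e}(M(\theta+s)g+xL[g])$ for a polynomial $L$.
Since $g(0)=0$ and $2s\ge s+e+1$, the polynomial $Q[\varphi]$ is divisible by $x^{s+e+1}$.
Division by $x^{s+e}$ yields $M(\theta+s)g=xF[g]$.
The coefficients of $Q$ and $\varphi$ generate a number field $K$, which contains those of $M$ and $F$.
By \eqref{eq_triangular}, it contains all $g_k$.\qed

\subsection{Proof of Theorem~\ref{theorem_counting}}\label{proof_counting}

It suffices to prove the first formula for $\lambda_\alpha$ and $\mu_\alpha$, as the second follows by partial summation.
We may assume that $t$ is an integer.
By definition,
\begin{align*}
  \Lambda(t):=\sum_{k\le t}\lambda_\alpha(k)=\sum_\fp\max_{k\le t}v_\fp^+(k-\alpha)\,w_\fp .
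\end{align*}
The right hand side does not depend on $K$, so we compute it for $K=\Q(\alpha)$.

The negative valuations of $k-\alpha$ are those of $-\alpha$, and the absolute value of the norm of $k-\alpha$ has logarithm $d\log k+O(1)$.
Therefore,
\begin{equation}\label{eq_height}
  \sum_\fp v_\fp^+(k-\alpha)\,w_\fp=\log k+O(1).
\end{equation}
For a progression $P=\{\rho,\rho+q,\ldots\}$ with $1\le\rho\le q$, let
\begin{equation}\label{eq_b}
  b_P(t):=\max\big(0,\lfloor(t-\rho)/q\rfloor\big)
\end{equation}
be the number of its elements in $(\rho,t]$, and put $b_\emptyset:=0$.
Summing \eqref{eq_height} over $k\le t$ and separating the least element of each progression, we get
\begin{equation}\label{eq_split}
  \Lambda(t)+\sum_{\fp,j}b_{P_\alpha(\fp,j)}(t)\,w_\fp=t\log t+O(t).
\end{equation}

We have $t/q-2\le b_P(t)\le t/q$, and $b_P(t)=0$ if $q>t$.
Here $q=p^{\lceil j/v_\fp(p)\rceil}$.
Hence, any single prime contributes $O(t)$ to the sum in \eqref{eq_split}, and so do all pairs with $j\ge2$ together.
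For all but finitely many $\fp$, the number $\alpha$ is integral at $\fp$ and its residue generates the residue field over $\mathbb F_p$.
For these primes, $P_\alpha(\fp,1)$ is nonempty if and only if $\Nm\fp=p$.
By \eqref{eq_mertens} and Chebyshev's bound, the sum in \eqref{eq_split} is
\begin{align*}
  \frac1d\sum_{\Nm\fp=p\le t}\Big(\frac tp+O(1)\Big)\log p+O(t)=\frac1d\,t\log t+O(t).
\end{align*}
This proves $\Lambda(t)=(1-\frac1d)\,t\log t+O(t)$, which is the claim for $\lambda_\alpha$.

Now let $K$ be arbitrary again.
If $p>ct$, then $v_\fp(k-\alpha)>0$ for at most one $k\le t$, so $\fp$ contributes equally to $\Lambda(t)$ and to $\sum_{k\le t}\mu_\alpha(k)$.
There are $O(t/\log t)$ other primes.
Each contributes at most $\max_{k\le t}v_\fp^+(k-\alpha)\,w_\fp$ to either sum, which is $O(\log t)$ by \eqref{eq_height}.
So the two sums differ by $O(t)$.\qed

\subsection{Proof of Theorem~\ref{theorem_upper}}\label{proof_upper}

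Take $K,s,g,F$ as in Lemma~\ref{lemma_hurwitz}.
Enlarge $K$ and scale $M$ and $F$ such that $M(X+s)=\prod_i(X-\alpha_i)$ with $\alpha_i\in K$.
No $\alpha_i$ is a positive integer, and $\sum_i\kappa(\alpha_i)=\kappa(M)$.
As $\delta_n(f)\le\delta_n(g)+O(1)$, it suffices to bound $\delta_n(g)$.

For a progression $P=\{\rho,\rho+q,\ldots\}$ with $1\le\rho\le q$, and with $b_P$ as in \eqref{eq_b}, put
\begin{align*}
  \Phi_P(n):=\lfloor n/\rho\rfloor+b_P(n),\qquad\Phi_\emptyset(n):=0 .
\end{align*}
This function on $\Z_{\ge0}$ is nondecreasing and vanishes for $n<\rho$.
It is superadditive: this is clear for the first summand, and if $b_P(n)$ and $b_P(n')$ are both positive, then their sum is at most $\lfloor(n+n'-2\rho)/q\rfloor\le b_P(n+n')$.
Furthermore,
\begin{align*}
  \Phi_P(k)\ge\Phi_P(k-1)+1\qquad\text{for all }k\in P,
\end{align*}
since the first summand increases at $k=\rho$ and the second one at all other $k\in P$.

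Let $\gamma_\fp\ge0$ be minimal such that all coefficients of $F$ have valuation at least $-\gamma_\fp$.
It is zero for all but finitely many $\fp$.
Put
\begin{align*}
  \Phi_\fp(n):=\gamma_\fp n+\sum_i\sum_{j\ge1}\Phi_{P_{\alpha_i}(\fp,j)}(n).
\end{align*}
For each $n$ this sum is finite.
The function $\Phi_\fp$ is nonnegative, nondecreasing and superadditive, and
\begin{align*}
  \Phi_\fp(k)\ge\Phi_\fp(k-1)+\gamma_\fp+\sum_iv_\fp^+(k-\alpha_i).
\end{align*}

We show $-v_\fp(g_k)\le\Phi_\fp(k)$ by induction on $k\ge1$.
By the induction hypothesis and superadditivity, every term $a\,g_{k_1}\cdots g_{k_t}$ on the right hand side of \eqref{eq_triangular} has valuation at least $-\gamma_\fp-\Phi_\fp(k-1)$.
Division by the initial lowers the valuation by at most $\sum_iv_\fp^+(k-\alpha_i)$.
This proves the claim.

Thus $\delta_n(g)\le\sum_\fp\Phi_\fp(n)\,w_\fp$.
The terms $\gamma_\fp n$ contribute $O(n)$, and the terms $b_P(n)$ contribute $O(n\log n)$ by \eqref{eq_split}.
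We group the terms $\lfloor n/\rho\rfloor$ by strata and obtain
\begin{align*}
  \delta_n(g)\le\sum_i\sum_{k\le n}\frac nk\,\lambda_{\alpha_i}(k)+O(n\log n).
\end{align*}
Theorem~\ref{theorem_counting} finishes the proof.\qed

\subsection{Proof of Theorem~\ref{theorem_lower}}\label{proof_lower}

Let $K$ contain the coefficients and the roots of $M$.
Write $u:=u_M=\sum u_ix^i$ and
\begin{align*}
  a_\fp(i):=-v_\fp(u_i)=\sum_{l=1}^iv_\fp(M(l)).
\end{align*}
The first lemma shows that $a_\fp$ grows slowly if $p$ is large.

\begin{lemma}\label{lemma_growth}
  There is a constant $C\ge1$ such that every $\fp$ with $p>C$ is unramified, the leading coefficient of $M$ is a unit at $\fp$, the roots of $M$ are integral at $\fp$, and
  \begin{align*}
    a_\fp(i)\le C(1+i/p)\qquad\text{for all }i\ge1 .
  \end{align*}
\end{lemma}

\begin{proof}
  The first three conditions exclude finitely many primes.
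  Let $\fp$ satisfy them, and let $\alpha$ be a root of $M$.
  By \eqref{eq_height}, there is a constant $C_0$, independent of $\fp$, with $p^{v_\fp(l-\alpha)}\le(C_0l)^d$ for all $l\ge1$.
  For $p>C_0$ and $l\le i$ this gives
  \begin{align*}
    v_\fp(l-\alpha)\le d\,(2+\log_p(i/p))\le d\,(2+i/p).
  \end{align*}
  At most $i/p^j+1$ integers $l\in[1,i]$ satisfy $v_\fp(l-\alpha)\ge j$.
  Summing over $j$ yields $\sum_{l\le i}v_\fp(l-\alpha)\le2i/p+d\,(2+i/p)$.
  Now add over all roots.
\end{proof}

From now on, fix a constant $c\ge6C$ in Definition~\ref{definition_strata}.
The second lemma shows that a large prime of the $k$-th stratum enters the denominators about $n/k$ times.

\begin{lemma}\label{lemma_repeat}
  Let $\alpha$ be a root of $M$, let $k\ge1$, and let $\fp$ satisfy $p>ck$ and $v_\fp(k-\alpha)>0$.
  Let $h$ be $1/u$ or $\theta u/u$.
  Then, for all $n\ge1$,
  \begin{align*}
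    \max\big(0,-v_\fp(h_0),\ldots,-v_\fp(h_n)\big)\ge\Big(\frac nk-c\Big)\,v_\fp(k-\alpha).
  \end{align*}
\end{lemma}

\begin{proof}
  We may assume $n\ge ck$.
  Put $\tau:=\sup_{i\ge1}a_\fp(i)/i$.
  All factors of $M(1)\cdots M(k)$ are integral at $\fp$, so
  \begin{align*}
    \tau\ge\frac{v_\fp(k-\alpha)}k\ge\frac1k .
  \end{align*}
  For $i>ck$, Lemma~\ref{lemma_growth} gives $a_\fp(i)/i\le C/i+C/p<1/k$.
  Hence the supremum is attained, and only at indices $i\le ck$.
  Let $\ell$ be the largest such index, so that $1\le\ell\le ck<p$.

  Extend $v_\fp$ to a finite extension of $K$ that contains an element $\pi$ of valuation $\tau$.
  The series $u(\pi x)$ has integral coefficients, and it reduces to a polynomial $\bar u$ of degree $\ell$ with $\bar u(0)=1$.
  So $h(\pi x)$ has integral coefficients as well, and its reduction $\bar h$ is $1/\bar u$ or $\theta\bar u/\bar u$.
  In both cases $\bar h$ has a pole at each root of $\bar u$; in the second case this uses that the multiplicity of the root is smaller than $p$.
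  Thus $\bar h$ is not a polynomial.

  The product $\bar u\bar h$ is a polynomial of degree at most $\ell$.
  So, if $\ell$ consecutive coefficients of $\bar h$ with positive indices were zero, then all later coefficients would be zero.
  Hence some $i$ with $n-\ell<i\le n$ has $\bar h_i\neq0$.
  For this $i$,
  \begin{align*}
    -v_\fp(h_i)=\tau i\ge\frac{v_\fp(k-\alpha)}k\,(n-ck),
  \end{align*}
  as claimed.
\end{proof}

We prove \eqref{theorem_lower_1}.
Each prime contributes to $\mu_\alpha(k)$ for at most one $k$.
So Lemma~\ref{lemma_repeat} and Theorem~\ref{theorem_counting} give
\begin{equation}\label{eq_lower}
  \delta_n(h)\ge\sum_{k\le n}\Big(\frac nk-c\Big)\mu_\alpha(k)=\kappa(\alpha)\,n\log^2n+O(n\log n).
\end{equation}

We prove \eqref{theorem_lower_2}.
Let $\alpha\neq\alpha'$ be irrational roots of $M$.
We claim that, if $c$ is large enough, no prime contributes to both some $\mu_\alpha(k)$ and some $\mu_{\alpha'}(k')$.
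Assume that $\fp$ does.
Then $p>c\max(k,k')$, and both numbers
\begin{align*}
  k+k'-(\alpha+\alpha'),\qquad k-k'-(\alpha-\alpha')
\end{align*}
have positive valuation at $\fp$.
By assumption, either the first one is rational, or the second one is rational and nonzero.
The numerator of this rational number is $O(\max(k,k'))$.
For large $c$ its absolute value is smaller than $p$, so it is zero.
Thus $k+k'=\alpha+\alpha'$.
This leaves finitely many $k$, and hence finitely many $\fp$, which we exclude by enlarging $c$.

By the claim, the sums in \eqref{eq_lower} for the different irrational roots involve disjoint sets of primes and may be added.
Rational roots do not contribute to $\kappa(M)$.
Therefore $\delta_n(f_M)\ge\kappa(M)\,n\log^2n-O(n\log n)$, and Theorem~\ref{theorem_upper} gives the opposite inequality.\qed

\subsection{Proof of Theorem~\ref{theorem_single}}\label{proof_single}

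The upper bound holds for all large $n$ by Theorem~\ref{theorem_upper}.
For the lower bound let $M=X^2+1$, and keep $u$, $C$ and $c$ from the previous subsection.
Call $(k,p)$ a \textbf{large pair} if $p$ is a prime that divides $k^2+1$ and $p>ck$.
Then $p^2>k^2+1$, so $v_p(k^2+1)=1$.
Each prime occurs in at most one large pair.

\begin{lemma}\label{lemma_polynomial}
  Let $(k,p)$ be a large pair and $0\le j<k$.
  There is a polynomial $H_j\in\mathbb F_p[Y]$ of degree exactly $j$ such that, for all $m\in\Z_{\ge0}$ with $H_j(m)\neq0$,
  \begin{align*}
    v_p(f_{mk+j})=-m .
  \end{align*}
\end{lemma}

\begin{proof}
  The roots of $M$ modulo $p$ are $k$ and $p-k$, and $p-k>2k$.
  So $a(i):=-v_p(u_i)$ is $0$ for $i<k$, and it is $1$ for $k\le i<p-k$.
  For $i\ge p-k$ we have $i\ge p/2$, and Lemma~\ref{lemma_growth} gives
  \begin{align*}
    a(i)\le\frac{3Ci}p\le\frac i{2k}<\Big\lfloor\frac ik\Big\rfloor .
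  \end{align*}
  Altogether $a(i)\le\lfloor i/k\rfloor$ for all $i$, with strict inequality for $i\ge2k$.

  Let $n=mk+j$.
  The coefficient $f_n$ is the sum of $(-1)^tu_{i_1}\cdots u_{i_t}$ over all tuples of positive integers with $i_1+\ldots+i_t=n$.
  Each term has valuation at least $-m$, and the inequality is strict if some $i_l\ge2k$.
  So, up to an error of valuation greater than $-m$, we may replace $u$ by its truncation $A+u_kx^kB$, where
  \begin{align*}
    A:=\sum_{i<k}\frac{x^i}{M(1)\cdots M(i)},\qquad B:=\sum_{i<k}\frac{x^i}{M(k+1)\cdots M(k+i)} .
  \end{align*}
  Both polynomials are $p$-integral with constant term $1$, and $v_p(u_k)=-1$.
  In the expansion
  \begin{align*}
    \frac1{A+u_kx^kB}=\sum_{l\ge0}(-u_k)^l\,x^{kl}\,B^lA^{-l-1},
  \end{align*}
  the terms with $l>m$ do not contribute to $x^n$, and those with $l<m$ have valuation greater than $-m$.
  Writing $B/A=1+Z$, we obtain
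  \begin{align*}
    (-u_k)^{-m}f_n\equiv[x^j]\,A^{-1}(1+Z)^m=\sum_{l=0}^j\binom ml[x^j]\,A^{-1}Z^l\pmod p .
  \end{align*}
  As $j<p$, the right hand side is a polynomial in $m$ with $p$-integral coefficients.
  Let $H_j$ be its reduction.
  Then $H_0=1$.
  For $j\ge1$ we have $k\ge2$, and the coefficient of $Y^j$ in $H_j$ is the residue of $z^j/j!$, where
  \begin{align*}
    z:=[x^1]Z=\frac1{M(k+1)}-\frac1{M(1)}=-\frac{k(k+2)}{2M(k+1)} .
  \end{align*}
  This is a unit at $p$, because $p>6k$ and $k<k+1<p-k$.
\end{proof}

Call $n$ \textbf{bad} for a large pair $(k,p)$ if $v_p(f_n)\neq-\lfloor n/k\rfloor$.
We count the bad $n$ in $[N,2N)$.
For each of the $k$ values of $j$, the integers $m$ with $mk+j\in[N,2N)$ meet each residue class modulo $p$ at most $N/(kp)+1$ times.
By Lemma~\ref{lemma_polynomial}, fewer than $k$ classes contain an $m$ for which $mk+j$ is bad.
So there are at most
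\begin{equation}\label{eq_bad}
  \frac{kN}p+k^2
\end{equation}
bad integers in $[N,2N)$.

From now on we consider only large pairs with $k\le\sqrt N$, so that $p\le N+1$.
Let $\mu(k)$ be the sum of $\log p$ over all large pairs $(k,p)$ with given $k$.
This is the sum of $\mu_\alpha(k)$ over the two roots $\alpha$ of $X^2+1$.
For $n\in[N,2N)$, let $E(n)$ be the sum of $\frac{2N}k\log p$ over the pairs for which $n$ is bad.
By Theorem~\ref{theorem_counting},
\begin{align*}
  \log\den(f_n)&\ge\sum_{k\le\sqrt N}\Big\lfloor\frac nk\Big\rfloor\mu(k)-E(n)\\
  &=\frac n2\log^2\sqrt N+O(N\log N)-E(n)\\
  &=\frac18\,n\log^2n+O(N\log N)-E(n).
\end{align*}
By \eqref{eq_bad}, \eqref{eq_mertens} for $\Q$, and $\mu(k)\le\log(k^2+1)$,
\begin{align*}
  \sum_{N\le n<2N}E(n)\le2N^2\sum_{p\le N+1}\frac{\log p}p+2N\sum_{k\le\sqrt N}k\,\mu(k)=O(N^2\log N).
\end{align*}
Hence only $O_\varepsilon(N/\log N)$ integers $n\in[N,2N)$ have $E(n)>\frac\varepsilon2N\log^2N$.
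For large $N$, all other $n\in[N,2N)$ satisfy the lower bound.\qed

\end{document}
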